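\documentclass[12pt,a4paper]{article}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newenvironment{xmp}[1][Example]{\begin{trivlist}\item[\hskip\labelsep{\bfseries #1}]}{\end{trivlist}}
\newcommand{\tube}[2]{\mathord{]#1[}_{#2}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\rR}{\mathrm R}
\newcommand{\rH}{\mathrm H}
\newcommand{\rd}{\mathrm d}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Spf}{\mathrm{Spf}}
\newcommand{\Spa}{\mathrm{Spa}}
\newcommand{\red}{\mathrm{red}}

\title{Constructible crystals:\\ comparison and descent from a projection formula}
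\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Stum proved that constructible crystals on an overconvergent site are the same as constructible modules with an overconvergent connection, that their cohomology is de Rham cohomology, and that they satisfy effective and cohomological descent for the $h$-topology.
We give short proofs of these theorems in their original generality.
They rest on one projection formula, which is checked on stalks.
Applied to closed polydiscs, it gives the Poincar\'e lemma and both comparison statements.
Applied to finite flat coverings, it gives descent.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\subsection*{History}

The overconvergent site of \cite{LS11} expresses Berthelot's rigid cohomology \cite{Ber96} as the cohomology of crystals.
Constructible coefficients were added in \cite{LS16}.
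In \cite{LS17} and \cite{LS22}, Le Stum extended the theory to locally noetherian formal schemes: the first article contains the geometry, and the second one the theorems that concern us.

Each of these theorems has its own proof in \cite{LS22}.
The equivalence with connections uses the paracompactness of tubes and a d\'evissage through $\mathrm{Ext}$ groups.
The Poincar\'e lemma uses the iterated Roos complexes of Abe and Lazda \cite{AL22}.
Descent follows the induction on dimension of Tsuzuki \cite{Tsu03}, with Chow's lemma and flattening by blowing up.

Other approaches exist for varieties in characteristic $p$.
For overconvergent isocrystals, cohomological descent is studied in \cite{CT03}, \cite{Tsu03} and \cite{ZB14}.
Shiho \cite{Shi07} and Lazda \cite{Laz17}, following Ogus \cite{Ogu84}, obtain effective descent from faithfully flat descent in analytic geometry.
Lazda \cite{Laz23} shows that a derived category of constructible isocrystals is independent of the embedding.
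Most recently, Qin \cite{Qin26} has proved $h$-descent and a comparison with rigid cohomology by means of analytic stacks and solid modules; see also D'Addezio \cite{DA26} for the convergent case.

\subsection*{Overview}

Let $V$ be a geometric materialization of a formal scheme $X$ over an analytic overconvergent space $(C,O)$ defined over $\mathbb Q$.
We prove in theorem \ref{comparison} that constructible crystals form an abelian category and that
\[
\mathrm{Cris}_{\mathrm{cons}}(X/O)^\dagger\simeq\mathrm{MIC}_{\mathrm{cons}}(X,V/O)^\dagger,
\qquad
\rR p_{X/O*}E\simeq \rR a_*(E_V\otimes\Omega^\bullet_{V/O}),
\]
where $a:\tube XV\to\tube CO$ is the map on tubes.
In theorem \ref{descent}, we prove universal effective and cohomological descent for the $h$-topology, in any characteristic.
These are theorem 6.2, corollary 6.17 and theorem 7.8 of \cite{LS22}.

Here is the method.
An analytic space is partitioned by the closures of its points of height one, and every tube is a union of such closures.
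A constructible module is therefore finitely presented on each of them.
Higher direct images along a morphism of affinoid spaces commute with restriction to these closures.
Hence Tate's acyclicity theorem gives a projection formula for constructible modules, and we never need to know how the strata are glued together.

An open polydisc is not affinoid, so we apply the formula to closed polydiscs first and pass to the limit afterwards.
The coefficients then factor out, and the usual homotopy proves the Poincar\'e lemma.
The equivalence of categories only needs its degree zero part.

For descent, a point of a tube defines a valuation, which lifts to any $h$-covering after an algebraic extension.
Adjoining the roots of one monic polynomial spreads this lift to a neighborhood of the point.
This reduces $h$-descent in one step to descent along a finite free ring extension.

As in \cite{LS22}, we start from the geometry of \cite{LS17}: the construction of the site and, for the comparison theorem only, the strong fibration theorem.
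The other inputs are standard and are listed below.
No result of \cite{LS22} is used.

\subsection*{Content}

Section one recalls the definitions.
Section two proves the projection formula.
Sections three and four, which are independent of each other, treat comparison and descent.

\subsection*{Credits}

Computing direct images on sets of generalizations is a technique of \cite{AL20}, and the base change statement in lemma \ref{limit} is also in \cite[lemma 6.21]{LS22}.
Integrating at the cost of a smaller radius is Berthelot's method (see \cite[section 6.5]{LS07}).
Our simplicial argument is a form of Grothendieck's linearization \cite{Gro68}; compare \cite{BdJ11}.
The reduction of proper descent to flat descent on tubes is the idea of Ogus, Shiho and Lazda.
Finite flat coverings, and morphisms that do not change the tube, both appear in \cite[section 7.1]{LS22}.
Testing $h$-coverings on valuation rings comes from \cite{GL01} and \cite{Ryd10}, and the use of points with values in residue rings is close to Qin's definition of his stack.
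Our contribution is to combine these ideas through definition \ref{pcdef}, proposition \ref{projection} and proposition \ref{refine}.

\subsection*{Notations/conventions}

\begin{enumerate}
\item Formal schemes are locally noetherian.
If $f$ is a partially proper morphism of formal schemes, then $f_\red$ is locally of finite type and satisfies the valuative criterion of properness.

\item Apart from the spaces $P^{\mathrm{ad}}$ attached to formal schemes, adic spaces are analytic and locally of noetherian type.
They have a basis of \emph{Tate affinoids}, by which we mean spaces $\Spa(A,A^+)$ where $A$ is a complete Tate ring with a noetherian ring of definition.
On a Tate affinoid, $\cO$ is coherent and coherent modules correspond to finite $A$-modules.
The module attached to $M$ has sections $M\otimes_A\cO(U)$ and no higher cohomology on any rational subset $U$ (\cite[section 2]{Hub94}, \cite[section 2.3]{KL16}).

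\item The generalizations of a point $x$ form a chain, which contains exactly one point $x^\circ$ of height one, and $u(x^\circ)=u(x)^\circ$ for any morphism $u$.
Finite morphisms are closed with finite fibers, and polydiscs are flat over their base \cite[chapter 1]{Hub96}.

\item\label{spectral} If $N$ is a filtered intersection of quasi-compact open subsets $N_\lambda$ of a spectral space, then every neighborhood of $N$ contains some $N_\lambda$, and $\rH^i(N,\cG_{|N})=\varinjlim\rH^i(N_\lambda,\cG)$ for any abelian sheaf $\cG$ \cite[Cohomology on spectral spaces]{Stacks}.

\item We use faithfully flat descent of modules \cite[Tags 023M and 023N]{Stacks}, cohomological descent along an epimorphism in a topos \cite[Vbis]{SGA4}, and the spectral sequence $E_1^{n,i}=\rR^ig_{n*}\cG_n\Rightarrow\rR^{n+i}g_{\bullet*}\cG_\bullet$ of an augmented simplicial space \cite[5.2]{Del74}.

\item A subset $Z$ of an adic space $V$ is ringed by $\cO_Z:=\cO_{V|Z}$.
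A morphism and its restrictions to subsets are denoted by the same letter, and likewise for sheaves of differentials.
Valuations are written multiplicatively.
\end{enumerate}

\section{Overconvergent sites}

This section fixes the vocabulary, which is that of \cite{LS17} and \cite{LS22} restricted to analytic spaces.

\subsection{Definition}

An \emph{overconvergent space} $(X\hookrightarrow P\leftarrow V)$ consists of a locally closed embedding of formal schemes and a morphism $V\to P^{\mathrm{ad}}$.
The latter amounts to a morphism $\mathrm{sp}:(V,\cO_V^+)\to P$.
When $P=\Spf(A)$, we have $\mathrm{sp}(x)=\{g\in A: |g(x)|<1\}$.
The \emph{tube} of $X$ is
\begin{equation}\label{tubedef}
\tube XV=\{x\in V:\mathrm{sp}(x^\circ)\in X\}.
\end{equation}
It is open if $X$ is closed, closed if $X$ is open, and locally closed in general.

A \emph{formal morphism} is a compatible triple of morphisms.
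It is a \emph{strict neighborhood} if it is an isomorphism on $X$, locally noetherian on $P$, an open immersion on $V$, and bijective on tubes.
Inverting strict neighborhoods gives a category $\mathbf{An}^\dagger$ whose objects are written $(X,V)$.
Its topology is given by the open coverings of $V$.
The localization has a calculus of right fractions \cite[section 5]{LS17}.
Thus any morphism becomes formal on a strict neighborhood of its source, and a fibered product of formal morphisms can be computed on the three components when these products exist.
By \eqref{tubedef}, the tube of a fibered product is the intersection of the inverse images of the tubes of the factors.

An \emph{overconvergent site} $T$ will be a presheaf of sets on $\mathbf{An}^\dagger$, identified with the site of all $(X,V)\to T$.
These are the classic analytic sites of \cite{LS22}, the only ones that occur in the theorems.
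For a formal scheme $X$, we put $X^\dagger(Y,W):=\mathrm{Hom}(Y,X)$.
Given $T\to X^\dagger$ and $Y\to X$, we put $T_Y:=T\times_{X^\dagger}Y^\dagger$.
Given $(C,O)$ and $X\to C$, we put $(X/O)^\dagger:=(C,O)_X$.

\subsection{Crystals}

The \emph{realization} of a sheaf $E$ on an object $(X,V)$ of $T$ is the sheaf $E_V:\tube X{V'}\mapsto E(X,V')$ on $\tube XV$, where $V'$ runs through the open subsets of $V$.
Realization is the direct image for a morphism of topoi $\varphi_V$ from $(X,V)$ to $\tube XV$, natural in $(X,V)$.
It is exact, because the coverings of $(X,V')$ come from those of its tube.
If $T$ lies over $(C,O)$, composition with $\varphi_O$ defines $p_{T/O}:T\to\tube CO$.
We write $p_{X/O}$ when $T=(X/O)^\dagger$.

The site is ringed by the sheaf whose realizations are the $\cO_{\tube XV}$.
A module $E$ is a \emph{crystal} if $u^*E_V\to E_W$ is bijective for each morphism $u:(Y,W)\to(X,V)$ of $T$.
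A crystal is thus a family of modules on tubes with transitive isomorphisms $u^*E_V\simeq E_W$.
It is \emph{finitely presented} if all its realizations are (locally) finitely presented.

\begin{dfn}
A crystal on $T\to X^\dagger$ is \emph{$X$-constructible} if $X$ has a locally finite covering by locally closed formal subschemes $Y$ such that the crystal is finitely presented on each $T_Y$.
A module on $\tube XV$ is \emph{constructible} if the same holds with $\tube YV$ in place of $T_Y$.
\end{dfn}

On $(X/O)^\dagger$, constructible means $X$-constructible.

A subpresheaf $R\subset T$ is called a \emph{sieve}.
It is \emph{covering} if each object of $T$ lies locally in $R$.
In this case $R$ and $T$ have the same sheaves.
They also have the same crystals, since bijectivity of $u^*E_V\to E_W$ is local on $V$.

A \emph{descent datum} on a simplicial ringed space $Z_\bullet$ is a module on $Z_0$ with an isomorphism between its two pullbacks to $Z_1$ that satisfies the cocycle condition on $Z_2$.
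We also view it as a module on $Z_\bullet$.

\begin{lem}\label{cech}
Let $R$ be the sieve generated by an object $U$ of $T$.
Assume that the $(n+1)$-fold products $U(n)$ of $U$ over $T$ are representable, with tubes $Z_n$.
\begin{enumerate}
\item Realization $E\mapsto E_\bullet$ is an equivalence from crystals on $R$ to descent data on $Z_\bullet$.
\item If $T$ lies over $(C,O)$ and $a_\bullet:Z_\bullet\to\tube CO$ is the augmentation, then $\rR p_{R/O*}E\simeq\rR a_{\bullet*}E_\bullet$.
\end{enumerate}
\end{lem}

\begin{proof}
Given a descent datum and an object of $R$, choose a morphism from this object to $U$ and pull the module back.
Two choices give a morphism to $U(1)$, hence an isomorphism between the pullbacks.
These isomorphisms are transitive by the cocycle condition, and we obtain a quasi-inverse.
Since $U\to R$ is an epimorphism, direct images from $R$ can be computed on the simplicial topos $U(\bullet)$.
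The second assertion then follows from the exactness of realization.
\end{proof}

\subsection{Geometric materialization}\label{material}

A formal morphism $(X\hookrightarrow P\leftarrow V)\to(C\hookrightarrow S\leftarrow O)$ is a \emph{geometric materialization} if $P\to S$ is formally smooth near $X$, the completion of $P$ along some closed subspace containing $X$ is partially proper over $S$, and $V$ is an open neighborhood of the tube of $X$ in $P^{\mathrm{ad}}\times_{S^{\mathrm{ad}}}O$.
We replace $P$ by that completion, which does not change $(X,V)$.
Then $P\to S$ is locally noetherian and $V\to O$ is locally of finite type.

We write $\mathbb D_W^{n,-}$ for the open unit polydisc over $W$.
In the overconvergent space $(Y,\mathbb D_W^{n,-})$, the embedding is by the zero section, and the tube is the inverse image of $\tube YW$.

\begin{thm}[Strong fibration, {\cite[theorem 5.21]{LS17}}]\label{fibration}
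Let $(Y,W')\to(Y,W)$ be a geometric materialization which is the identity on $Y$.
Locally on $W$, there is an isomorphism $(Y,W')\simeq(Y,\mathbb D_W^{n,-})$ over $(Y,W)$.
\end{thm}

Such an isomorphism identifies open neighborhoods of the two tubes, as adic spaces over $W$.

Let $(X,V)\to(C,O)$ be a geometric materialization and $(Y\hookrightarrow Q\leftarrow W)$ an object of $(X/O)^\dagger$.
Their product in $(X/O)^\dagger$ is $(Y\hookrightarrow Q\times_SP\leftarrow W\times_OV)$, with $Y$ embedded as a graph.
We denote the projections by
\begin{equation}\label{pq}
(Y,W)\overset p\longleftarrow(Y,W\times_OV)\overset q\longrightarrow(X,V).
\end{equation}
The theorem applies to $p$, which therefore has local sections.
Hence \emph{$(X,V)$ generates a covering sieve of $(X/O)^\dagger$}.

\section{Modules on a tube}

We isolate the one property of constructible modules that is needed to compute direct images.

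\subsection{Pointwise coherent modules}

The \emph{class} of a point $x$ of an adic space $V$ is
\[
[x]:=\{y\in V:y^\circ=x^\circ\}=\overline{\{x^\circ\}}.
\]
The classes are closed and stable under generalization, and they partition $V$.
A morphism sends each class into a class, and the classes of an open subset are the nonempty traces of the classes of $V$.
We call a subset \emph{saturated} if it is a union of classes.
Tubes are saturated by \eqref{tubedef}.

\begin{dfn}\label{pcdef}
A module on a saturated subset is \emph{pointwise coherent} if its restriction to each class is finitely presented.
A crystal is \emph{pointwise coherent} if all its realizations are.
\end{dfn}

This condition is local and stable under pullback.
\emph{A constructible module is pointwise coherent}, because each class lies in the tube of a stratum.
The same holds for a constructible crystal, since its realizations are constructible.

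\subsection{The projection formula}

Here $u:W\to V$ is a morphism of Tate affinoids and $Z\subset V$ is closed and saturated.

\begin{lem}\label{limit}
Let $N\subset Z$ be closed and saturated.
\begin{enumerate}
\item For any abelian sheaf $\cG$ on $u^{-1}(Z)$, we have $(\rR^iu_*\cG)_{|N}\simeq\rR^iu_*(\cG_{|u^{-1}(N)})$.
\item The category of finitely presented modules on $u^{-1}(N)$ is the filtered colimit of the categories of coherent modules on $u^{-1}(U)$, where $U$ runs through the quasi-compact open neighborhoods of $N$ in $V$.
\end{enumerate}
\end{lem}

\begin{proof}
Both parts follow from convention \ref{spectral}.
In the first one, the stalk of either side at $x\in N$ is $\rH^i(u^{-1}(G_x),\cG)$, where $G_x\subset N$ is the set of generalizations of $x$.

For the second one, $N$ is quasi-compact and stable under generalization, so it is the intersection of the $U$.
The sheaf of homomorphisms between coherent modules commutes with restriction, and taking its sections gives full faithfulness.
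The same argument applies inside any quasi-compact open subset of $W$.
A finitely presented module on $u^{-1}(N)$ extends near each point, because a presentation matrix does.
Choose finitely many such extensions on quasi-compact open subsets covering $u^{-1}(N)$.
By full faithfulness, the gluing isomorphisms and their cocycle identities extend over some $U$.
\end{proof}

\begin{prop}[Projection formula]\label{projection}
If $\cF$ is a pointwise coherent module on $Z$, then
\[
\cF\otimes_{\cO_Z}(u_*\cO_W)_{|Z}\simeq u_*u^*\cF
\quad\text{and}\quad
\rR^iu_*u^*\cF=0\ \text{ for } i>0.
\]
\end{prop}

\begin{proof}
We check this on the stalk at $x\in Z$.
After replacing $V$ by a rational neighborhood of $x$, there is a coherent module $\cM$ on $V$ with $\cM_{|[x]}\simeq\cF_{|[x]}$.
By the first part of lemma \ref{limit}, all the sheaves in the statement commute with restriction to $[x]$.
We may therefore replace $(Z,\cF)$ by $(V,\cM)$.
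If $U\subset V$ is rational, then $u^{-1}(U)$ is affinoid, so that
\[
\rR\Gamma(u^{-1}(U),u^*\cM)=\cM(U)\otimes_{\cO(U)}\cO(u^{-1}(U)).
\]
Sheafifying gives the result.
\end{proof}

\section{Cohomology}

All adic spaces in this section are defined over $\mathbb Q$.
We apply the projection formula to polydiscs and deduce the comparison theorem.

\subsection{The Poincar\'e lemma}

\begin{lem}[Poincar\'e lemma]\label{poincare}
Let $u:\mathbb D_V^{n,-}\to V$ be the projection and $\cF$ a pointwise coherent module on a locally closed saturated subset $Z\subset V$.
Endow $u^*\cF$ with the connection $1\otimes\rd$.
Then
\[
\cF\simeq\rR u_*\bigl(u^*\cF\otimes\Omega^\bullet_{\mathbb D_V^{n,-}/V}\bigr).
\]
\end{lem}

\begin{proof}
The question is local.
We assume that $Z$ is closed in $V=\Spa(A,A^+)$, where $A=A_0[1/\pi]$ for a noetherian ring of definition $A_0$ and a topologically nilpotent unit $\pi$ of $A$ lying in $A_0$.

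We first bound denominators.
Let $\ell$ be a prime number that is not a unit in $A_0$, and $\mathfrak p$ a prime ideal minimal over $\ell$.
Then $\mathfrak p$ has height at most one.
It contains the nonzerodivisor $\pi$ because $\ell$ is a unit in $A$, so it is minimal over $\pi$.
There are finitely many such $\mathfrak p$, and hence finitely many such $\ell$.
Choose $c$ such that $\pi^c/\ell\in A_0$ for all primes $\ell$.
Then
\begin{equation}\label{denominators}
\pi^{c\lfloor\log_2m\rfloor}/m\in A_0\quad\text{for all } m\geq1.
\end{equation}

The open polydisc is the increasing union of the affinoids $D_k=\{|t_i|^k\leq|\pi|\text{ for all }i\}$, $k\geq1$, with projections $u_k:D_k\to V$.
Above an affinoid open subset of $V$, the functions on $D_k$ are the series $\sum b_\nu t^\nu$ with $\pi^{\lfloor|\nu|/k\rfloor}b_\nu\to0$.
Give the form $t^\nu\rd t_I$ the weight $|\nu|+|I|$.
We get a decomposition of complexes of $\cO_V$-modules
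\[
u_{k*}\Omega^\bullet_{D_k/V}=\cO_V\oplus L_k,
\]
where $L_k$ consists of the forms with no term of weight zero.
Let $\iota$ be the contraction with $\sum t_i\partial/\partial t_i$.
In weight $m$, the operator $\rd\iota+\iota\rd$ is multiplication by $m$.
By \eqref{denominators}, applying $\iota/m$ to the terms of weight $m$ turns a series that converges on $D_{k+1}$ into a series that converges on $D_k$.
This is an $\cO_V$-linear homotopy between the restriction $L_{k+1}\to L_k$ and zero.
Being linear, it can be tensored with $\cF$.

Let $K$ be the de Rham complex of the statement and $U$ an open subset of $Z$.
The modules $\Omega^j_{D_k/V}$ are finite free, so proposition \ref{projection} applies to each term of $K$ and gives
\[
\rH^i(u_k^{-1}(U),K)=\rH^i(U,\cF)\oplus\rH^i(U,\cF\otimes L_{k|Z}).
\]
As $k$ varies, the transition maps are the identity on the first summand and zero on the second.
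In the Milnor sequence
\[
0\to{\varprojlim_k}^1\,\rH^{i-1}(u_k^{-1}(U),K)\to\rH^i(u^{-1}(U),K)\to\varprojlim_k\rH^i(u_k^{-1}(U),K)\to0,
\]
the left term therefore vanishes and the right term is $\rH^i(U,\cF)$.
Thus $\rH^i(U,\cF)\to\rH^i(u^{-1}(U),K)$ is bijective for all $i$ and $U$.
\end{proof}

\subsection{Overconvergent connections}

We fix a geometric materialization $(X,V)\to(C,O)$.
Let $V(n)$ be the $(n+1)$-fold product of $V$ over $O$, and $Z_n:=\tube X{V(n)}$.
An \emph{overconvergent stratification} is a descent datum on $Z_\bullet$.
By lemma \ref{cech} and the end of section \ref{material}, crystals on $(X/O)^\dagger$ are equivalent to modules on $Z_0=\tube XV$ with an overconvergent stratification.

Let $p_1,p_2:V^{(1)}\to V$ be the projections from the first infinitesimal neighborhood of the diagonal in $V(1)$.
For a crystal $E$, the formula
\[
\nabla(s):=p_2^*s-p_1^*s\in\ker(E_{V^{(1)}}\to E_V)=E_V\otimes\Omega^1_{V/O}
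\]
defines a connection on $E_V$.
The connections obtained in this way are called \emph{overconvergent}.
Constructible modules with an overconvergent connection, together with all horizontal maps, form the category $\mathrm{MIC}_{\mathrm{cons}}(X,V/O)^\dagger$.

Now let $(Y,W)$ be any object of $(X/O)^\dagger$, with $p$ and $q$ as in \eqref{pq}.
The same formula, for the two maps $W\times_OV^{(1)}\to W\times_OV$, defines a connection $\nabla_W$ relative to $W$ on
\[
p^*E_W=E_{W\times_OV}=q^*E_V.
\]
These two maps lie over $p_1$ and $p_2$, and they have the same composite with $p$.
Hence
\begin{equation}\label{nabla}
\nabla_W(q^*s)=q^*\nabla(s)\quad\text{and}\quad\nabla_W(p^*s')=0
\end{equation}
for local sections $s$ of $E_V$ and $s'$ of $E_W$.
The second equality says that $\nabla_W=1\otimes\rd$ on $p^*E_W$, so that $\nabla_W$ is integrable.
The first one then shows that $\nabla$ is integrable, because $q$ has a section when $W=V$.
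We denote by $K_W$ the de Rham complex of $\nabla_W$.
It is functorial in $(Y,W)$, and its terms are $K_W^j=q^*(E_V\otimes\Omega^j_{V/O})$.

\begin{prop}\label{derham}
If $E$ is a pointwise coherent crystal on $(X/O)^\dagger$, then $E_W\simeq\rR p_*K_W$ for every object $(Y,W)$.
\end{prop}

\begin{proof}
The assertion is local on $W$, and $\nabla_W=1\otimes\rd$.
Theorem \ref{fibration} reduces it to lemma \ref{poincare}.
\end{proof}

For constructible $E$, this is the statement that $E$ is de Rham \cite[theorem 6.16]{LS22}, written on realizations.

\subsection{The comparison theorem}

\begin{thm}\label{comparison}
Let $(X,V)\to(C,O)$ be a geometric materialization with $O$ defined over $\mathbb Q$, and $a:\tube XV\to\tube CO$ the induced map.
\begin{enumerate}
\item The category $\mathrm{Cris}_{\mathrm{cons}}(X/O)^\dagger$ of constructible crystals is abelian, and $E\mapsto(E_V,\nabla)$ is an equivalence
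\[
\mathrm{Cris}_{\mathrm{cons}}(X/O)^\dagger\simeq\mathrm{MIC}_{\mathrm{cons}}(X,V/O)^\dagger.
\]
\item For any constructible, or just pointwise coherent, crystal $E$, there is a natural isomorphism
\[
\rR p_{X/O*}E\simeq\rR a_*(E_V\otimes\Omega^\bullet_{V/O}).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $Y\subset X$ be locally closed.
Then $(Y,V)$ is an object of $(Y/O)^\dagger$, and any other object maps locally to $(X,V)$, with its tube landing in $\tube YV$.
So a crystal $E$ is finitely presented on $(Y/O)^\dagger$ if and only if $E_V$ is finitely presented on $\tube YV$.
Hence $E$ is constructible if and only if $E_V$ is.
Our functor is therefore well defined and essentially surjective.
It is faithful by the description of crystals as descent data.

To see that it is full, let $\phi:E_V\to E'_V$ be horizontal and take $W=V$ in \eqref{pq}.
By \eqref{nabla}, the map $\psi:=q^*\phi:E_{V(1)}\to E'_{V(1)}$ commutes with $\nabla_V$.
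If $s$ is a section of $E_V$ on an open subset $U$, then $\psi(p^*s)$ is a horizontal section on $p^{-1}(U)$.
By proposition \ref{derham} in degree zero, it equals $p^*s'$ for some $s'\in E'_V(U)$.
Pulling back along the diagonal gives $s'=\phi(s)$.
Thus $q^*\phi=p^*\phi$, which means that $\phi$ is a morphism of descent data.

Up to a permutation of the factors, each face map $Z_{n+1}\to Z_n$ is of the form $p$, and is thus flat by theorem \ref{fibration}.
Descent data on $Z_\bullet$ therefore form an abelian category, with kernels and cokernels computed on $Z_0$.
Two constructible modules are finitely presented on the tubes of a common covering of $X$.
On each of these tubes, a map between them is locally the restriction of a map of coherent $\cO_V$-modules.
Its kernel and cokernel are thus constructible, and so is the direct sum of the two modules.
This proves the first assertion.

For the second one, apply \eqref{pq} to $W=V(n)$ for all $n$.
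We obtain a simplicial space $Z'_n:=\tube X{V(n)\times_OV}$ with a complex $K:=K_{V(\bullet)}$, a simplicial map $p_\bullet:Z'_\bullet\to Z_\bullet$ and an augmentation $q_\bullet:Z'_\bullet\to Z_0$.
By \eqref{nabla}, pullback of sections defines morphisms
\begin{equation}\label{two}
E_\bullet\to\rR p_{\bullet*}K\quad\text{and}\quad E_V\otimes\Omega^\bullet_{V/O}\to\rR q_{\bullet*}K.
\end{equation}
The first one is an isomorphism on each $Z_n$ by proposition \ref{derham}.

We check the second one term by term: we claim that $\cG\simeq\rR q_{\bullet*}q_\bullet^*\cG$ for any module $\cG$ on $Z_0$.
The augmentation $q_\bullet$ has an extra degeneracy, which repeats the last coordinate.
Apply to it the contravariant functor that sends a ringed space $g:N\to Z_0$ to $\rR^ig_*g^*\cG$.
We find that the complex $(\rR^iq_{n*}q_n^*\cG)_{n\geq0}$ is homotopy equivalent to $\cG$ when $i=0$, and to zero when $i>0$.
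The claim follows from the spectral sequence of $q_\bullet$.

Finally, $a_\bullet\circ p_\bullet=a\circ q_\bullet$, so lemma \ref{cech} and \eqref{two} give
\[
\rR p_{X/O*}E\simeq\rR a_{\bullet*}E_\bullet\simeq\rR a_{\bullet*}\rR p_{\bullet*}K\simeq\rR a_*\rR q_{\bullet*}K\simeq\rR a_*(E_V\otimes\Omega^\bullet_{V/O}).\qedhere
\]
\end{proof}

\section{Descent}

The characteristic is now arbitrary, and the fibration theorem is no longer needed.
We first prove descent for pointwise coherent crystals and recover constructibility at the end.

\subsection{Descent on tubes}

Let $u:W\to V$ be finite, locally free and surjective, and $Z\subset V$ locally closed and saturated.
Let $Z_n$ be the inverse image of $Z$ in the $(n+1)$-fold product of $W$ over $V$, and $u_\bullet:Z_\bullet\to Z$ the augmentation.

\begin{prop}\label{finite}
\begin{enumerate}
\item If $\cF$ is pointwise coherent on $Z$, then $\cF\simeq\rR u_{\bullet*}u_\bullet^*\cF$.
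\item The functor $u_\bullet^*$ is an equivalence from pointwise coherent modules on $Z$ to descent data that are pointwise coherent on $Z_0$.
The same holds for finitely presented modules.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $Z$ is closed and that $V$ and $W$ are Tate affinoids with rings $A$ and $B$.
By proposition \ref{projection}, $\rR u_{\bullet*}u_\bullet^*\cF$ is the complex
\[
\cF\otimes_AB\to\cF\otimes_AB\otimes_AB\to\cdots.
\]
On each stalk, this is a resolution of $\cF_x$ because $B$ is faithfully flat over $A$.
This gives the first assertion and, by adjunction, the full faithfulness of $u_\bullet^*$.

Let $\cG_\bullet$ be a descent datum and put
\[
\cF:=u_{\bullet*}\cG_\bullet=\ker(u_{0*}\cG_0\rightrightarrows u_{1*}\cG_1).
\]
Suppose that $\cG_0$ is finitely presented above some closed saturated subset $N\subset Z$.
By the second part of lemma \ref{limit}, the restriction of $\cG_\bullet$ above $N$ extends to a coherent descent datum above an open neighborhood $U$ of $N$ in $V$.
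By faithfully flat descent of finite modules on the rational subsets of $U$, this datum comes from a coherent module $\cM$ on $U$.
So $\cG_\bullet$ is isomorphic to $u_\bullet^*(\cM_{|N})$ above $N$.
By the first part of lemma \ref{limit}, the formation of $\cF$ commutes with restriction to $N$.
The first assertion now shows that $\cF_{|N}\simeq\cM_{|N}$ is finitely presented and that $u_\bullet^*\cF\to\cG_\bullet$ is bijective above $N$.

If $\cG_0$ is finitely presented, we take $N=Z$.
If it is pointwise coherent, we can take any class $N=[x]$.
Indeed, $u^{-1}([x])$ is a finite disjoint union of closed classes, one for each point of height one above $x^\circ$.
\end{proof}

\subsection{Descent on overconvergent sites}

Let $j:R\hookrightarrow T$ be the image of a family $\{T_i\to T\}$ of overconvergent sites.
Since $\coprod T_i\to R$ is an epimorphism, a crystal on $R$ is a family of crystals on the $T_i$ with descent data, and $\rR j_*j^{-1}E$ is the derived direct image of $E$ from the \v Cech nerve of the family.
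Effective and cohomological descent are therefore properties of the sieve $R$.

\begin{dfn}
A sieve $R\subset T$ is \emph{descending} if the following conditions hold, and still hold after any base change $T'\to T$:
\begin{enumerate}
\item restriction from $T$ to $R$ is an equivalence on pointwise coherent crystals, and also on finitely presented crystals;
\item $\rR\Gamma(T,E)\simeq\rR\Gamma(R,E)$ for each pointwise coherent crystal $E$ on $T$.
\end{enumerate}
\end{dfn}

It is enough to check these conditions for the base changes $R_U\subset U$ to all objects $U$ of $T$.
Indeed, a crystal on $T$ (resp.\ on $R$) is a compatible family of crystals on the $U$ (resp.\ on the $R_U$).
Likewise, the second condition for all $U$ implies that $E\simeq\rR j_*j^{-1}E$.
Covering sieves are descending.

The next lemma is the usual transitivity argument of descent theory (compare \cite{Gir64}).

\begin{lem}\label{local}
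Let $R$ and $R'$ be sieves of $T$.
Assume that $R$ is descending and is generated by objects $U$ for which $R'_U\subset U$ is descending.
Then $R'$ is descending.
\end{lem}

\begin{proof}
By base change, $R'_U\subset U$ is descending for every object $U$ of $R$, so $R\cap R'\subset R$ is descending.
So is $R\cap R'\subset R'$, which is a base change of $R\subset T$.
Thus restriction to $R\cap R'$, either from $T$ or from $R'$, preserves both categories of crystals and their cohomology.
The same then holds for restriction from $T$ to $R'$.
The argument applies after any base change.
\end{proof}

\begin{dfn}
A formal morphism $(Y\hookrightarrow Q\leftarrow W)\to(X\hookrightarrow P\leftarrow V)$ is an \emph{elementary covering} if $Q\to P$ is locally of finite type, $u:W\to V$ is finite, locally free and surjective, and $\tube YW=u^{-1}(\tube XV)$.
\end{dfn}

The map $Y\to X$ need not be surjective.

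\begin{lem}\label{elementary}
An elementary covering generates a descending sieve.
\end{lem}

\begin{proof}
By the description of tubes in fibered products, elementary coverings are stable under base change, and the tubes of the self-products of $(Y,W)$ over $(X,V)$ are the inverse images of $\tube XV$.
Now apply lemma \ref{cech}, with $T=(C,O)=(X,V)$, and proposition \ref{finite}.
\end{proof}

\subsection{The \texorpdfstring{$h$}{h}-topology}

The \emph{$h$-topology} on formal schemes is generated by Zariski coverings and partially proper surjections.
We only use one property of its coverings.

\begin{dfn}
A sieve $\cS$ on a formal scheme $X$ is \emph{valuative} if, for every valuation ring $\cV$ with algebraically closed fraction field, every morphism $\Spec(\cV)\to X_\red$ factors through a scheme $Y$ of finite type over $X_\red$ such that $Y\to X$ belongs to $\cS$.
\end{dfn}

Since $\cV$ is local, we can always take $Y$ affine.
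Morphisms of finite type are stable under base change and composition, so valuative sieves form a topology.
A Zariski covering generates a valuative sieve.
So does a partially proper surjection: lift the generic point of $\Spec(\cV)$ by the Nullstellensatz and extend the lift by the valuative criterion.
Hence \emph{every $h$-covering generates a valuative sieve}.

\begin{prop}\label{refine}
Let $\cS$ be a valuative sieve on $X$.
Then the sieve $\cS^\dagger\subset X^\dagger$ of all $(Y,W)$ such that $Y\to X$ belongs to $\cS$ is descending.
\end{prop}

\begin{proof}
Call an object $U$ of $X^\dagger$ \emph{good} if $\cS^\dagger_U\subset U$ is descending.
Objects of $\cS^\dagger$ are good, and so is any object that maps to a good one.
By lemmas \ref{local} and \ref{elementary}, an object is good if it has an open covering, or an elementary covering, by good objects.
We must show that all objects are good.
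Since valuative sieves are stable under pullback, it is enough to consider an object $(X\hookrightarrow P\leftarrow V)$ and a point $x\in\tube XV$, and to make $(X,V)$ good by shrinking $V$ around $x$.

\emph{Step 1: we make $X$ affine.}
Choose an affine open neighborhood $P_0=\Spf(A)$ of $\mathrm{sp}(x)$, and shrink $V$ so that it maps to $P_0^{\mathrm{ad}}$.
Write $X\cap P_0=\mathrm V(I)\cap\bigcup_{i=1}^r\mathrm D(h_i)$, where $I$ is an open radical ideal.
Let $h$ be one of the $h_i$ with $|h(x)|$ maximal.
Since $x$ lies in the tube, $h(x)\neq0$, and we can shrink $V$ so that $|h_i|\leq|h|$ everywhere for all $i$.
By \eqref{tubedef}, $X_0:=\Spec((A/I)[1/h])$ has the same tube as $X$.
Thus $(X_0\hookrightarrow P_0\leftarrow V)$ is an elementary covering of $(X,V)$, and we may assume that $X=X_0$ and $P=P_0$.

\emph{Step 2: we lift the point.}
The point $x^\circ$ defines a valuation ring of height one in the residue field $\kappa(x)$ of $\cO_{V,x}$.
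Let $k_x$ be the residue field of this valuation ring.
The image $k_x^+$ of $\cO^+_{V,x}$ in $k_x$ is a valuation ring of $k_x$.
Extend it to a valuation ring $\cV$ of an algebraic closure $k$ of $k_x$.
The kernel of $A\to k_x^+\subset\cV$ is $\mathrm{sp}(x^\circ)$, which lies in $X$.
We therefore have a morphism $\Spec(\cV[1/h])\to X$, and $\cV[1/h]$ is a valuation ring of $k$.

Since $\cS$ is valuative, this morphism lifts to a closed subscheme $Y\subset\mathbb A^n_X$ that belongs to $\cS$.
Let $\alpha_1,\dots,\alpha_n\in\cV[1/h]$ be the coordinates of the lift.
Multiplying the coordinates of $\mathbb A^n_X$ by a power of the unit $h$, we may assume that all $\alpha_i$ lie in $\cV$.

\emph{Step 3: we spread out the lift.}
Choose a nonconstant monic polynomial over $k_x$ that vanishes at all $\alpha_i$.
After shrinking $V$ to a Tate affinoid, it lifts to a monic polynomial $F$ over $\cO(V)$.
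Adjoining the roots of $F$ one at a time, we obtain a finite free surjection $u:V'\to V$ such that $F=\prod_j(t-b_j)$ with $b_j\in\cO(V')$.

Let $y\in u^{-1}(x)$, and extend $k_y^+$ to a valuation ring $\cV'$ of an algebraic closure $k'$ of $k_y$.
The extensions of $k_x^+$ to $k$ are all conjugate, so there is a $k_x$-embedding $k\subset k'$ with $\cV'\cap k=\cV$.
As $F$ is monic, we have $|b_j(y^\circ)|\leq1$, and each $\alpha_i$ is the image in $k_y$ of some root $b_{j(i)}$.
Moreover $|b_{j(i)}(y)|\leq1$, because $\alpha_i\in\cV'\cap k_y=k_y^+$.
On the open neighborhood
\[
W:=\{|b_{j(1)}|\leq1,\dots,|b_{j(n)}|\leq1\}\subset V'
\]
of $y$, these functions define a morphism $W\to(\mathbb A^n_P)^{\mathrm{ad}}$ over $P^{\mathrm{ad}}$.
The specialization of $y^\circ$ in $\mathbb A^n_P$ is the point $(\alpha_1,\dots,\alpha_n)$, which lies in $Y$.

Let $\overline Y$ be the closure of $Y$ in $\mathbb A^n_P$.
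Its tube is open and contains $y$, and we replace $W$ by this tube.
Since $Y=\overline Y\cap\mathbb A^n_X$ as sets, we now have $\tube YW=\tube XW$.
Hence
\[
(Y\hookrightarrow\mathbb A^n_P\leftarrow W)\to(X\hookrightarrow P\leftarrow W)
\]
is an elementary covering.
Its source belongs to $\cS^\dagger$, so $(X,W)$ is good.

As $y$ varies, these open subsets $W$ cover $u^{-1}(x)$.
Since $u$ is closed, they cover $V'$ once $V$ is small enough.
Then $(X,V')$ is good.
It is an elementary covering of $(X,V)$, which is therefore good as well.
\end{proof}

\begin{thm}\label{descent}
Let $\{X_i\to X\}$ be an $h$-covering of formal schemes, or more generally a family that generates a valuative sieve.
Let $T\to X^\dagger$ be any overconvergent site and $j:R\hookrightarrow T$ the image of the family $\{T_{X_i}\to T\}$.
\begin{enumerate}
\item (Cohomological descent) If $E$ is a constructible, or just pointwise coherent, crystal on $T$, then $E\simeq\rR j_*j^{-1}E$.
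\item (Effective descent) Restriction is an equivalence from $X$-constructible crystals on $T$ to families of $X_i$-constructible crystals on the $T_{X_i}$ endowed with descent data.
\end{enumerate}
\end{thm}

Since $T$ is arbitrary, both kinds of descent are universal: this is the \emph{total descent} of \cite{LS22}.
If $T$ lies over some $X'\to X$, as $(X',V)$ and $(X'/O)^\dagger$ do, then the theorem for the pulled back covering gives descent for $X'$-constructible crystals.

\begin{proof}
Let $\cS$ be the sieve generated by the family.
Then $R$ is a base change of $\cS^\dagger$, and it is descending by proposition \ref{refine}.
This gives the first assertion and full faithfulness in the second.
It also shows that a family as in the second assertion comes from a pointwise coherent crystal $E$ on $T$.
It remains to prove that $E$ is $X$-constructible.
We know that it is $Y$-constructible on $T_Y$ for every $Y\to X$ in $\cS$.

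Say that $E$ is finitely presented \emph{over} $Y$ if it is so on $T_Y$.
By proposition \ref{refine}, this property descends along $h$-coverings of $Y$.
In particular, a reduced closed subscheme $X'\subset X$ has a largest open subset $U(X')$ over which $E$ is finitely presented.

We claim that $U(X')$ contains each generic point $\eta$ of $X'$.
Let $\Spec(A)$ be an integral open neighborhood of $\eta$ in $X'$, and $k$ an algebraic closure of $\mathrm{Frac}(A)$.
As $k$ is a valuation ring, $A\to k$ factors through an $A$-algebra $B$ of finite type such that $\Spec(B)\to X$ belongs to $\cS$.
Replacing $\Spec(B)$ by an affine open subset of a stratum containing this $k$-point, we may assume that $E$ is finitely presented over $\Spec(B)$.
We may then replace $B$ by its image in $k$.
After inverting a nonzero element of $A$, the inclusion $A\subset B$ becomes finite.
It then defines an $h$-covering, and the claim follows.

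Put $X'_0:=X_\red$ and $X'_{n+1}:=X'_n\setminus U(X'_n)$.
By the claim, on any noetherian open subset of $X$, these closed subsets decrease strictly until they are empty.
The $U(X'_n)$ therefore form a locally finite covering of $X$, and $E$ is finitely presented over each of them.
\end{proof}

\begin{xmp}
\begin{enumerate}
\item The theorem applies to a faithfully flat morphism locally of finite type.
Indeed, its base change to $\Spec(\cV)$ is refined by a faithfully flat and locally quasi-finite scheme \cite[17.16.2]{EGA}.
On this scheme, a point above the closed point is a specialization of a point $\xi$ of the generic fiber, and $\kappa(\xi)=\mathrm{Frac}(\cV)$.
The corresponding local ring of $\overline{\{\xi\}}$ dominates $\cV$ inside $\mathrm{Frac}(\cV)$, so it equals $\cV$.
This gives the required lift.

\item The flat case of \cite[corollary 7.9]{LS22} allows morphisms that are only formally of finite type, and it has to be restricted to adic ones as above.
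Consider
\[
Y=\Spf(\mathbb F_p[[t]])\sqcup\mathbb G_{m,\mathbb F_p}\to X=\mathbb A^1_{\mathbb F_p},
\]
with the $t$-adic topology on $\mathbb F_p[[t]]$.
This is a flat surjective monomorphism, so its \v Cech nerve is constant.
If $T=(X,V)$ with $V$ the closed unit disc over $\mathbb Q_p$, then the structural sheaf has a nontrivial global idempotent on $T_Y$ but none on $T$, and descent fails.
This morphism is not an $h$-covering, so \cite[theorem 7.8]{LS22} is not affected.
\end{enumerate}
\end{xmp}

\begin{thebibliography}{Stacks}
\addcontentsline{toc}{section}{References}

\bibitem[AL20]{AL20} T. Abe and C. Lazda. \emph{Proper pushforwards on analytic adic spaces}. arXiv:2009.05433.

\bibitem[AL22]{AL22} T. Abe and C. Lazda. \emph{A comparison between compactly supported rigid and $\mathcal D$-module cohomology}. arXiv:2208.10137.

\bibitem[Ber96]{Ber96} P. Berthelot. \emph{Cohomologie rigide et cohomologie rigide \`a supports propres, premi\`ere partie}. Pr\'epublication IRMAR 96-03, 1996.

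\bibitem[BdJ11]{BdJ11} B. Bhatt and A. J. de Jong. \emph{Crystalline cohomology and de Rham cohomology}. arXiv:1110.5001.

\bibitem[CT03]{CT03} B. Chiarellotto and N. Tsuzuki. \emph{Cohomological descent of rigid cohomology for \'etale coverings}. Rend. Sem. Mat. Univ. Padova 109 (2003).

\bibitem[DA26]{DA26} M. D'Addezio. \emph{The convergent stack}. arXiv:2606.10573.

\bibitem[Del74]{Del74} P. Deligne. \emph{Th\'eorie de Hodge III}. Publ. Math. IH\'ES 44 (1974).

\bibitem[EGA]{EGA} A. Grothendieck and J. Dieudonn\'e. \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}. Publ. Math. IH\'ES 32 (1967).

\bibitem[Gir64]{Gir64} J. Giraud. \emph{M\'ethode de la descente}. M\'em. Soc. Math. France 2 (1964).

\bibitem[GL01]{GL01} T. Goodwillie and S. Lichtenbaum. \emph{A cohomological bound for the $h$-topology}. Amer. J. Math. 123 (2001).

\bibitem[Gro68]{Gro68} A. Grothendieck. \emph{Crystals and the de Rham cohomology of schemes}. In: Dix expos\'es sur la cohomologie des sch\'emas. North-Holland, 1968.

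\bibitem[Hub94]{Hub94} R. Huber. \emph{A generalization of formal schemes and rigid analytic varieties}. Math. Z. 217 (1994).

\bibitem[Hub96]{Hub96} R. Huber. \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}. Vieweg, 1996.

\bibitem[KL16]{KL16} K. Kedlaya and R. Liu. \emph{Relative $p$-adic Hodge theory, II: Imperfect period rings}. arXiv:1602.06899.

\bibitem[Laz17]{Laz17} C. Lazda. \emph{A note on effective descent for overconvergent isocrystals}. arXiv:1706.05300.

\bibitem[Laz23]{Laz23} C. Lazda. \emph{Rigidification of arithmetic $\mathcal D$-modules and an overconvergent Riemann--Hilbert correspondence}. arXiv:2304.07181.

\bibitem[LS07]{LS07} B. Le Stum. \emph{Rigid cohomology}. Cambridge University Press, 2007.

\bibitem[LS11]{LS11} B. Le Stum. \emph{The overconvergent site}. M\'em. Soc. Math. France 127 (2011).

\bibitem[LS16]{LS16} B. Le Stum. \emph{Constructible isocrystals}. Algebra Number Theory 10 (2016).

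\bibitem[LS17]{LS17} B. Le Stum. \emph{Rigid cohomology of locally noetherian schemes. Part 1: Geometry}. arXiv:1707.02797. Numbering as quoted in \cite{LS22}.

\bibitem[LS22]{LS22} B. Le Stum. \emph{Rigid cohomology of locally noetherian schemes. Part 2: Crystals}. arXiv:2209.07875.

\bibitem[Ogu84]{Ogu84} A. Ogus. \emph{$F$-isocrystals and de Rham cohomology II. Convergent isocrystals}. Duke Math. J. 51 (1984).

\bibitem[Qin26]{Qin26} J. Qin. \emph{The arithmetic de Rham stack}. arXiv:2608.20203.

\bibitem[Ryd10]{Ryd10} D. Rydh. \emph{Submersions and effective descent of \'etale morphisms}. Bull. Soc. Math. France 138 (2010).

\bibitem[SGA4]{SGA4} M. Artin, A. Grothendieck and J.-L. Verdier. \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas, tome 2}. Lecture Notes in Math. 270. Springer, 1972.

\bibitem[Shi07]{Shi07} A. Shiho. \emph{Relative log convergent cohomology and relative rigid cohomology II}. arXiv:0707.1743.

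\bibitem[Stacks]{Stacks} The Stacks project authors. \emph{The Stacks project}. \url{https://stacks.math.columbia.edu}.

\bibitem[Tsu03]{Tsu03} N. Tsuzuki. \emph{Cohomological descent of rigid cohomology for proper coverings}. Invent. Math. 151 (2003).

\bibitem[ZB14]{ZB14} D. Zureick-Brown. \emph{Cohomological descent on the overconvergent site}. Res. Math. Sci. 1 (2014).

\end{thebibliography}

\end{document}
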